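\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\beta\omega}
\newcommand{\bobo}{\beta\omega\times\beta\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\con}{\mathfrak c}
\newcommand{\ot}{\mathbin{\hat{\otimes}_\eps}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\JN}{JN_{\omega_1}}

\title[Complemented products in $\C(K\times L)$]{Complemented products in Banach spaces $\C(K\times L)$ and the powers of $\beta\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

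\begin{document}

\begin{abstract}
Let $G$ be a compact group, let $L_1,L_2$ be extremally disconnected compact spaces, and let $K_i$ be a compact space mapping continuously onto $L_i\times G$. We prove that $\C(K_1\times K_2)$ has a $1$-complemented subspace isometric to $\C(L_1\times L_2\times G)$, provided that $G$ is metrizable or some $L_i$ is finite. In every remaining case there are $K_1,K_2$ for which this fails even isomorphically. For one-point $L_1,L_2$ we recover a theorem of Plebanek, Rondo\v{s}, and Sobota. We also show that, for compact $M$, the spaces $\C(\bobo\times M)$ and $\C(\bobo)$ are isomorphic exactly when $M$ is metrizable, and that $\C((\bo)^{n+1})$ is not isomorphic to a complemented subspace of $\C((\bo)^n)$. Hence the injective tensor powers of $\ell_\infty$ are pairwise non-isomorphic, and a problem of the same authors has a negative answer.
\end{abstract}

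\maketitle

\section{Introduction}

The Banach space $\C(K_1\times K_2)$ may have many complemented subspaces even when $\C(K_1)$ and $\C(K_2)$ have few. If $K$ is an extremally disconnected compact space, such as $\bo$, then by \cite{Gro53} the space $\C(K)$ is \emph{Grothendieck}: weak and $weak^\ast$ convergence of sequences coincide in its dual. This rules out complemented copies of $c_0$. Yet Cembranos \cite{Ce84} and Freniche \cite{Fr84} found such a copy in $\C(K_1\times K_2)$ whenever both factors are infinite, and Saab and Saab \cite{SS86} extended their result to injective tensor products. Further complemented $c_0$-sums were obtained by Galego and Hagler \cite{GH12}, Alspach and Galego \cite{AG}, and Candido \cite{Ca23}.

Plebanek, Rondo\v{s}, and Sobota \cite[Theorem 1.1]{PRS} went much further. They showed that $\C(G)$ is isometric to a complemented subspace of $\C(K_1\times K_2)$ as soon as the compact group $G$ is a continuous image of each factor. In particular, $\C([0,1]^\con)$ is complemented in $\C(\bobo)$ up to isomorphism. Laguna-Ricart \textit{et al.} \cite[Corollary 4.4]{LMRS} noted that the operators involved are positive, and that in the conclusion an infinite $G$ can be replaced by any Miljutin compactum of the same weight. General criteria for the complementability of separable spaces $\C(M)$ were given by Rondo\v{s} and Sobota \cite{RS26}.

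Our main result, proved in Section \ref{sec:main}, determines when extremally disconnected factors can be carried along with the group. All compact spaces in this paper are non-empty and Hausdorff.

\begin{thm}\label{main}
For a compact group $G$ and extremally disconnected compact spaces $L_1,L_2$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is metrizable, or at least one of $L_1,L_2$ is finite;
\item whenever Banach spaces $X_i$ contain isometric copies of $\C(L_i\times G)$, $i=1,2$, the injective tensor product $X_1\ot X_2$ has a $1$-complemented subspace isometric to $\C(L_1\times L_2\times G)$;
\item whenever compact spaces $K_i$ map continuously onto $L_i\times G$, $i=1,2$, the space $\C(K_1\times K_2)$ has a complemented subspace isomorphic to $\C(L_1\times L_2\times G)$.
\end{enumerate}
\end{thm}

The theorem of \cite{PRS} is obtained from (ii) by taking one-point spaces $L_i$ and $X_i=\C(K_i)$. Already for one-point $L_i$, the freedom in choosing $X_i$ gives the following.

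\begin{cor}\label{cor:tensor}
Let $\kappa\ge1$ be a cardinal number. If $\C([0,1]^\kappa)$ embeds isomorphically into each of the Banach spaces $X_1,X_2$, then it is isomorphic to a complemented subspace of $X_1\ot X_2$.
\end{cor}

\begin{proof}
By \cite{Pe68}, $\C([0,1]^\kappa)$ is isomorphic to $\C(G)$ for $G=2^{\max(\kappa,\omega)}$. An equivalent norm on a subspace extends to an equivalent norm on the whole space, so after renorming both $X_i$ contain $\C(G)$ isometrically.
\end{proof}

The necessity of condition (i) comes from a general obstruction, established in Section \ref{sec:obstruction}. As in \cite{GH12}, a Banach space $Y$ has \emph{property $\JN$} if there are norm-one functionals $y^\ast_\alpha\in Y^\ast$, $\alpha<\omega_1$, such that $(y_\alpha^\ast(y))_{\alpha<\omega_1}\in c_0(\omega_1)$ for all $y\in Y$. Examples include $\ell_\infty$ and $\C(G)$ for a non-metrizable compact group $G$, see Lemma \ref{JN}. We write $\bo^n$ for $(\bo)^n$.

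\begin{thm}\label{obstruction}
Let $n\ge1$ and let $K_1,\ldots,K_n$ be compact spaces such that each $\C(K_l)$ is Grothendieck. If a Banach space $Y$ has property $\JN$, then $\C(\bo^n,Y)$ is not isomorphic to a complemented subspace of $\C(K_1\times\ldots\times K_n)$.
\end{thm}

\begin{cor}\label{cor:powers}
Let $K$ be a compact space such that $\C(K)$ is Grothendieck and contains $\ell_\infty$, for instance $K=\bo$ or $K=\bo\setminus\omega$. If $m>n\ge1$, then $\C(K^m)$ is not isomorphic to a complemented subspace of $\C(K^n)$. In particular, the spaces $\C(K^n)$, $n\ge1$, are pairwise non-isomorphic.
\end{cor}

\begin{proof}
Copies of $\ell_\infty$ are always complemented, so $\C(K^m)$ has a complemented copy of $\C(\bo^{n+1})=\C(\bo^n,\ell_\infty)$.
\end{proof}

It was asked in \cite[Problem 4.1]{PRS} whether $\C(K)$ is isomorphic to a complemented subspace of $\C(\bobo)$ for all separable compact $K$. By Corollary \ref{cor:powers}, $K=\bo^3$ is a counterexample. In Section \ref{sec:further} we show that the double arrow space is another one. Corollary \ref{cor:powers} may also be viewed as a linear counterpart of van Douwen's theorem \cite{vD81} that distinct finite powers of $\bo$ are not homeomorphic.

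Combining the two theorems with a study of non-separable complemented subspaces, in Section \ref{sec:absorption} we describe all Banach spaces absorbed by $\C(\bo^n)$.

\begin{thm}\label{absorption}
For $n\ge2$ and a non-zero Banach space $Y$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\C(\bo^n,Y)$ is isomorphic to $\C(\bo^n)$;
\item $\C(\bo^n,Y)$ is isomorphic to a complemented subspace of $\C(\bo^n)$;
\item $Y$ is isomorphic to a complemented subspace of $\C([0,1])$.
\end{enumerate}
In particular, for a compact space $M$, the spaces $\C(\bo^n\times M)$ and $\C(\bo^n)$ are isomorphic if and only if $M$ is metrizable.
\end{thm}

Thus $\C([0,1])$, known from \cite{PRS} to be a direct summand of $\C(\bobo)$, is in fact a tensor factor of it. The next corollary completes the result of \cite{PRS} on cubes, which corresponds to $m=0$.

\begin{cor}\label{cor:cubes}
Let $n\ge2$ and $m\ge0$ be integers and let $\kappa\ge1$ be a cardinal number. Then $\C(\bo^m\times[0,1]^\kappa)$ is isomorphic to a complemented subspace of $\C(\bo^n)$ if and only if either $m<n$ and $\kappa\le\con$, or $m=n$ and $\kappa\le\omega$.
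\end{cor}

\begin{proof}
For $m\ge n$ use Theorem \ref{absorption} with $Y=\C(\bo^{m-n}\times[0,1]^\kappa)$. Let $m<n$. The bound $\kappa\le\con$ is necessary because $\C(\bo^n)$ has density $\con$. Conversely, $\bo$ maps onto the separable spaces $\bo\times2^\con$ and $2^\con$. By Theorem \ref{main}, $\C(\bo\times2^\con)$ has a complemented copy in $\C(\bo^2)$, and so $\C(\bo^{n-1}\times2^\con)$ has one in $\C(\bo^n)$. Finally, $\C(2^\con)$ is isomorphic to $\C([0,1]^\con)$, and $\bo^m\times[0,1]^\kappa$ is a retract of $\bo^{n-1}\times[0,1]^\con$.
\end{proof}

Several ingredients of the proofs have earlier sources. Averaging over the shifted diagonals of $G\times G$ is the idea behind \cite{PRS}, and is classical in Varopoulos' theory of tensor algebras \cite{Va67}. We combine it with the injectivity of $L_\infty$. When both $L_i$ are infinite, we replace the group operation by a map built from Walsh matrices. Sign matrices were used to produce $weak^\ast$ null sequences of measures on products in \cite{KMSZ,KSZ}. The use of an almost disjoint family in Lemma \ref{steps} follows Whitley \cite{Wh66} and Kalton \cite{Ka74}.

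\section{Preliminaries}

Banach spaces are real, and a \emph{contraction} is a linear operator of norm at most $1$. We put $[k]=\{1,\ldots,k\}$. For a compact space $K$, we identify $\C(K)^\ast$ with the space $\M(K)$ of signed Radon measures and write $P(K)$ for the set of probability measures in it. The image of a measure $\mu$ under a map $g$ is denoted by $g[\mu]$.

A space $X$ is isomorphic to a complemented subspace of $Z$ precisely when there are bounded operators $T\colon X\to Z$ and $S\colon Z\to X$ with $ST=\id_X$. If both are contractions, then $T$ is an isometry onto a $1$-complemented subspace. We use the following classical facts.

\begin{enumerate}[(F1)]
\item We have $\C(K)\ot Y=\C(K,Y)$ and $\C(K)\ot\C(L)=\C(K\times L)$. Injective tensor products of contractions are contractions, and those of isometric embeddings are isometric embeddings. See \cite[Chapter 3]{Ry02}.
\item The spaces $\C(L)$, for $L$ compact and extremally disconnected, and $L_\infty(\lambda)$, for a probability measure $\lambda$, are $1$-injective: operators into them extend to any superspace with the same norm. If such an $L$ is infinite, then $\C(L)$ contains $\ell_\infty$. See \cite[Section 4.3]{AK} and \cite{Ro70}.
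\item If $M$ is compact and metrizable, then $\C(M)$ is isometric to a $1$-complemented subspace of $\C(2^\omega)$. If $M$ is also uncountable, then $\C(M)$ is isomorphic to $\C(2^\omega)$ and contains it isometrically. See \cite{Pe68} or \cite[Section 4.4]{AK}.
\item If two Banach spaces are isomorphic to their squares and to complemented subspaces of each other, then they are isomorphic. See \cite[Theorem 2.2.3]{AK}.
\item If $Y$ has no copy of $\ell_\infty$, then each operator $\C(\bo)\to Y$ is weakly compact \cite{Ro70}. It is therefore given by integration against a regular countably additive $Y$-valued Borel measure, see \cite[Section VI.2]{DU}.
\end{enumerate}

To verify property $\JN$, it suffices to find \emph{non-zero} functionals $y_\alpha^\ast$, $\alpha<\omega_1$, which are $weak^\ast$ null along every strictly increasing sequence of indices. Indeed, uncountably many of their norms are bounded away from $0$, and those functionals may be normalized.

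\begin{lemma}\label{JN}
If a compact space $K$ maps continuously onto a non-metrizable compact group $G$, then $\C(K)$ has property $\JN$. So does every Banach space containing $\ell_\infty$.
\end{lemma}

\begin{proof}
By the Peter--Weyl theorem, $L_2(G)$ is non-separable. Take $\mu\in P(K)$ whose image is the Haar measure. Then $L_2(\mu)$ has an orthonormal system $(\varphi_\alpha)_{\alpha<\omega_1}$, and by Bessel's inequality the non-zero measures $\varphi_\alpha\mu$ are as required. This applies to $K=\bo$ and $G=2^{\omega_1}$. For the last assertion, compose the functionals with a projection onto $\ell_\infty$.
\end{proof}

Let $K=K_1\times\ldots\times K_n$ be a product of compact spaces, with projections $\pi_l\colon K\to K_l$. A \emph{box} is a product $B_1\times\ldots\times B_n$ of Borel sets. A tuple $(\lambda_1,\ldots,\lambda_n)$ with $\lambda_l\in P(K_l)$ \emph{controls} a measure $\xi\in\M(K)$ if $\pi_l[|\xi|]\ll\lambda_l$ for all $l$. Every countable set of measures is controlled by a single tuple.

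The Grothendieck property enters the proof of Theorem \ref{obstruction} only through the next lemma.

\begin{lemma}\label{multiplier}
Suppose that every $\C(K_l)$ is Grothendieck, and let $(\xi_k)$ be a $weak^\ast$ null sequence in $\M(K)$ controlled by $(\lambda_1,\ldots,\lambda_n)$. Let $f_{l,k}\colon K_l\to[-1,1]$ be Borel functions such that, for each $l$, either $f_{l,k}=1$ for all $k$, or $\lim_k\int|f_{l,k}|\dd\lambda_l=0$. Then the sequence of measures $(f_{1,k}\otimes\ldots\otimes f_{n,k})\,\xi_k$ is $weak^\ast$ null.
\end{lemma}

\begin{proof}
Multiplication by a bounded function preserves control, so we may multiply by one factor at a time. Fix $l$ with $\int|f_{l,k}|\dd\lambda_l\to0$, and let $F\in\C(K)$. The measures $\eta_k=\pi_l[F\xi_k]$ form a $weak^\ast$ null, hence weakly null, sequence in $\M(K_l)$. They lie in the subspace $L_1(\lambda_l)$, so their densities are uniformly integrable by the Dunford--Pettis theorem. Therefore
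\[\int F\cdot(f_{l,k}\circ\pi_l)\dd\xi_k=\int f_{l,k}\dd\eta_k\longrightarrow0.\qedhere\]
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:main}

Fix extremally disconnected compact spaces $L_1,L_2$. We first reduce the construction of the projection to finding a suitable operator on $L_\infty\ot L_\infty$, and then exhibit two such operators.

\subsection{Averaging operators on $L_\infty\ot L_\infty$.}

Let $H,M$ be compact spaces, let $\lambda\in P(H)$, and let $\iota\colon\C(H)\to L_\infty(\lambda)$ be the canonical map. Denote by $W$ the closed linear span in $\ell_\infty(L_1\times L_2\times M)$ of the functions $(a,b,t)\mapsto\varphi(a)\psi(b)h(t)$, where $\varphi,\psi$ are bounded and $h\in\C(M)$. In other words,
\[W=\ell_\infty(L_1)\ot\ell_\infty(L_2)\ot\C(M).\]

\begin{lemma}\label{transfer}
Suppose that a continuous map $\rho\colon H\times H\to M$ and a contraction $V\colon L_\infty(\lambda)\ot L_\infty(\lambda)\to\C(M)$ satisfy:
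\begin{enumerate}[(V1)]
\item $V\big((\iota\otimes\iota)(h\circ\rho)\big)=h$ for all $h\in\C(M)$;
\item for all bounded families $(f_a)_{a\in L_1}$ and $(g_b)_{b\in L_2}$ in $L_\infty(\lambda)$, the function $(a,b,t)\mapsto V(f_a\otimes g_b)(t)$ belongs to $W$.
\end{enumerate}
If $X_i$ contains $\C(L_i\times H)$ isometrically for $i=1,2$, then $X_1\ot X_2$ has a $1$-complemented subspace isometric to $\C(L_1\times L_2\times M)$.
\end{lemma}

\begin{proof}
By (F1), $\C(L_1\times H\times L_2\times H)$ is a subspace of $X_1\ot X_2$. Hence
\[(TF)(a,x,b,y)=F(a,b,\rho(x,y))\]
defines a contraction $T\colon\C(L_1\times L_2\times M)\to X_1\ot X_2$.

For $a\in L_i$, use (F2) to extend the operator $\C(L_i\times H)\ni f\mapsto\iota(f(a,\cdot))$ to a contraction $J_{i,a}\colon X_i\to L_\infty(\lambda)$. Define a contraction $S_0$ from $X_1\ot X_2$ to $\ell_\infty(L_1\times L_2\times M)$ by
\[(S_0z)(a,b,t)=V\big((J_{1,a}\otimes J_{2,b})z\big)(t).\]
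By (V2), $S_0$ sends elementary tensors into $W$, so its whole range lies in $W$. Moreover,
\[(J_{1,a}\otimes J_{2,b})TF=(\iota\otimes\iota)\big(F(a,b,\cdot)\circ\rho\big),\]
and (V1) gives $S_0TF=F$. By (F2) there are norm-one projections $P_i\colon\ell_\infty(L_i)\to\C(L_i)$. Then $S=(P_1\otimes P_2\otimes\id)S_0$ is a contraction into $\C(L_1\times L_2\times M)$, and $ST=\id$.
\end{proof}

\subsection{Two constructions.}

\begin{lemma}\label{group}
Let $H=M=G$ be a compact group with the Haar probability measure $\lambda$. If $L_2$ or $G$ is finite, then there are $\rho$ and $V$ as in Lemma \ref{transfer}.
\end{lemma}

\begin{proof}
Write $g^t(x)=g(xt)$ and put
\[\rho(x,y)=x^{-1}y,\qquad V(f\otimes g)(t)=\int fg^t\dd\lambda.\]
The map $t\mapsto g^t$ is continuous into $L_1(\lambda)$, and
\begin{equation}\label{equi}
|V(f\otimes g)(t)-V(f\otimes g)(t')|\le\|f\|_\infty\|g^t-g^{t'}\|_1,
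\end{equation}
so $V(f\otimes g)\in\C(G)$. Since $g\mapsto g^t$ is an isometry of $L_\infty(\lambda)$, evaluation at the characters of this algebra shows that $\|\sum_rf_rg_r^t\|_\infty\le\|\sum_rf_r\otimes g_r\|_\eps$. Thus $V$ extends to a contraction.

For $F\in\C(G\times G)$ we have $V((\iota\otimes\iota)F)(t)=\int F(x,xt)\dd\lambda(x)$, which yields (V1). By \eqref{equi}, for each fixed $b$ the map $t\mapsto(V(f_a\otimes g_b)(t))_{a\in L_1}$ belongs to $\C(G,\ell_\infty(L_1))$. This proves (V2) if $L_2$ is finite. If $G$ is finite, then (V2) follows by expanding $f_a$ and $g_b$ in a basis of $L_\infty(\lambda)$.
\end{proof}

The second operator satisfies (V2) with no restriction on $L_1,L_2$.

\begin{lemma}\label{walsh}
There are spaces $H,M$ homeomorphic to $2^\omega$, a measure $\lambda\in P(H)$, and $\rho,V$ as in Lemma \ref{transfer}.
\end{lemma}

\begin{proof}
For $m\ge1$, equip $H_m=\{-1,1\}\times\{0,1\}^{2m}$ with the uniform probability and let
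\[w_m\big((\sigma,p),(\tau,q)\big)=\sigma\tau(-1)^{p_1q_1+\ldots+p_{2m}q_{2m}}.\]
The rows of the $4^m\times4^m$ Walsh matrix are orthogonal, so the integral operator on $L_2(H_m)$ with kernel $w_m$ has norm $2^{-m}$. The kernels $1\pm w_m$ are non-negative and all their rows and columns have mean $1$. They therefore define operators of norm $1$.

Let $H=\prod_{m\ge1}H_m$ with the product measure $\lambda$, let $M=\prod_{m\ge1}\{-1,1\}$, and let $\rho(x,y)=(w_m(x_m,y_m))_{m\ge1}$. For $t\in M$ and $m\ge0$ put
\[d_{m,t}(x,y)=\prod_{r=1}^m\big(1+t_rw_r(x_r,y_r)\big),\]
\[V_m(f\otimes g)(t)=\iint f(x)g(y)\,d_{m,t}(x,y)\dd\lambda(x)\dd\lambda(y).\]
Each $d_{m,t}$ is a probability density. The injective norm of $\sum_rf_r\otimes g_r$ is the essential supremum of $|\sum_rf_r(x)g_r(y)|$, as one sees on simple functions. Hence $V_m$ extends to a contraction from $L_\infty(\lambda)\ot L_\infty(\lambda)$ to $\C(M)$.

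The kernel $d_{m,t}-d_{m-1,t}=d_{m-1,t}\cdot t_mw_m$ corresponds to a Hilbert space tensor product of operators of norm $1$ with one operator of norm $2^{-m}$. Consequently,
\[\|(V_m-V_{m-1})(f\otimes g)\|\le2^{-m}\|f\|_2\|g\|_2.\]
It follows that the $V_m$ converge pointwise to a contraction $V$, and that
\begin{equation}\label{rate}
\|(V-V_m)(f\otimes g)\|\le2^{-m}\|f\|_\infty\|g\|_\infty.
\end{equation}

The density $d_{m,t}(x,y)$ vanishes unless $\rho(x,y)$ and $t$ agree on the first $m$ coordinates. So $V_m((\iota\otimes\iota)(h\circ\rho))=h$ whenever $h$ depends only on those coordinates, and (V1) follows by density. Finally, $V_m(f\otimes g)$ is a finite sum of terms $(\int_Af\dd\lambda)(\int_Bg\dd\lambda)h_{A,B}$, where $A,B$ are cylinders and the functions $h_{A,B}\in\C(M)$ do not depend on $f,g$. Thus $V_m$ satisfies (V2), and by \eqref{rate} so does $V$.
\end{proof}

\subsection{The final step.}

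(i)$\Rightarrow$(ii). If $G$ or one of the $L_i$ is finite, we apply Lemmas \ref{transfer} and \ref{group}, interchanging the indices if needed. Otherwise $G$ is an infinite metrizable compact group, hence uncountable. By (F1) and (F3), $X_i$ contains $\C(L_i\times2^\omega)$ isometrically. Lemmas \ref{transfer} and \ref{walsh} give a $1$-complemented isometric copy of $\C(L_1\times L_2\times2^\omega)$ in $X_1\ot X_2$. By (F1) and (F3) again, this copy has a $1$-complemented subspace isometric to $\C(L_1\times L_2\times G)$.

(ii)$\Rightarrow$(iii). Take $X_i=\C(K_i)$.

(iii)$\Rightarrow$(i). Here we use Theorem \ref{obstruction}, whose proof does not depend on the present section. Suppose that $G$ is non-metrizable and both $L_i$ are infinite. Let $K_i$ be the \v{C}ech--Stone compactification of the set $L_i\times G$ with the discrete topology. Then $K_i$ maps onto $L_i\times G$ and $\C(K_i)$ is Grothendieck. By (F2), $\C(L_1\times L_2\times G)$ has a complemented copy of $\C(\bo^2,\C(G))$. By (iii), so does $\C(K_1\times K_2)$. This contradicts Lemma \ref{JN} and Theorem \ref{obstruction}.\qed

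\section{The proof of Theorem \ref{obstruction}}\label{sec:obstruction}

In this section $K=K_1\times\ldots\times K_n$, where all the spaces $\C(K_l)$ are Grothendieck. The main work is to show that a complemented copy of $\C(\bo^n)$ in $\C(K)$ has to use all $n$ coordinates, in the following sense.

\begin{prop}\label{key}
Let $T\colon\C(\bo^n)\to\C(K)$ and $S\colon\C(K)\to\C(\bo^n)$ be bounded operators with $ST=\id$. Then there is $c>0$ with the following property. For all $\lambda_l\in P(K_l)$, $l\in[n]$, and all $\gamma>0$, there are $a\in\omega^n$ and a box $B=B_1\times\ldots\times B_n$ such that
\[|(S^\ast\delta_a)(B)|\ge c\qquad\text{and}\qquad\lambda_l(B_l)<\gamma\ \text{ for every }l\in[n].\]
\end{prop}

Until the proposition is proved, we fix $T$ and $S$, rescaled so that $\|S\|=1$. For $a\in\omega^n$ put $u_a=T\chi_{\{a\}}$ and $\nu_a=S^\ast\delta_a$. Then
\begin{equation}\label{basic}
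\|\nu_a\|\le1,\qquad\int u_a\dd\nu_a=1,\qquad\sum_{a\in\omega^n}|u_a(x)|\le\|T\|\quad(x\in K).
\end{equation}
We also fix the constants $b=2^{-n^2-1}$ and $\eps=b/(3n)$.

\subsection{Uniform approximation by step functions.}

\begin{lemma}\label{steps}
There are an infinite set $\Omega\sub\omega$ and an integer $N$ with the following property. For each $a\in\Omega^n$ there are partitions $\cP_l(a)$ of $K_l$, $l\in[n]$, into at most $N$ Borel sets, such that $u_a$ has oscillation at most $\eps$ on every box $R_1\times\ldots\times R_n$ with $R_l\in\cP_l(a)$.
\end{lemma}

\begin{proof}
The countably many functions $u_a$ lie in the closed span of countably many elementary tensors. So there are continuous surjections $q_l\colon K_l\to K_l'$ onto metrizable compact spaces such that every $u_a$ factors continuously through $q_1\times\ldots\times q_n$. Choose countable sets $Q_l\sub K_l$ with $q_l[Q_l]$ dense in $K_l'$, and let $Q=\prod_lQ_l$.

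Let $(\tau_1,\ldots,\tau_n)$ control the measures $T^\ast\delta_x\in\M(\bo^n)$, $x\in Q$. The members of an uncountable almost disjoint family on $\omega$ have pairwise disjoint remainders in $\bo$. Hence there is an infinite $\Omega_0\sub\omega$ with $\tau_j(\overline{\Omega_0}\setminus\Omega_0)=0$ for all $j$. Let $\Xi$ be the compact metrizable space of all tuples $A=(A_1,\ldots,A_n)$ of subsets of $\Omega_0$, and put $v_A=T\chi_{\overline{A_1}\times\ldots\times\overline{A_n}}$. By the choice of $\Omega_0$,
\[v_A(x)=\sum_{a\in A_1\times\ldots\times A_n}u_a(x)\qquad(x\in Q).\]
By \eqref{basic}, the map $A\mapsto v_A(x)$ is thus continuous on $\Xi$ for each $x\in Q$.

Let $\Xi_m$ consist of those $A\in\Xi$ for which there are colourings $c_l\colon Q_l\to[m]$ such that $|v_A(x)-v_A(y)|\le2^{-n}\eps$ whenever $x,y\in Q$ and $c_l(x_l)=c_l(y_l)$ for all $l$. The set $\Xi_m$ is the projection of a closed subset of the compact space $\Xi\times\prod_l[m]^{Q_l}$, so it is closed. Each $v_A$ is continuous on $K$, so $\Xi=\bigcup_m\Xi_m$. By the Baire theorem, some $\Xi_m$ has non-empty interior. This gives a finite set $E\sub\Omega_0$ and sets $E_j\sub E$ such that $A\in\Xi_m$ whenever $A_j\cap E=E_j$ for all $j$.

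Put $\Omega=\Omega_0\setminus E$ and $N=m^{2^n}$. Given $a\in\Omega^n$ and $J\sub[n]$, let $A^J_j=E_j\cup\{a_j\}$ for $j\in J$, and $A_j^J=E_j$ otherwise. Then $A^J\in\Xi_m$ and
\[u_a=\sum_{J\sub[n]}(-1)^{n-|J|}v_{A^J}.\]
Taking the common refinement of $2^n$ colourings, we split each $Q_l$ into at most $N$ classes so that $u_a$ has oscillation at most $\eps$ on products of classes. Replace every class $D\sub Q_l$ by the closed set $q_l^{-1}\big[\overline{q_l[D]}\big]$. These sets cover $K_l$, and the oscillation bound persists by continuity. It remains to make them disjoint.
\end{proof}

\subsection{Finite grids in $\omega^n$.}

We shall prove Proposition \ref{key} with
\[c=\frac{b}{2\|T\|N^n}.\]
Fix $(\lambda_1,\ldots,\lambda_n)$ and $\gamma$. After averaging this tuple with one that controls all $\nu_a$, and halving $\gamma$, we may assume that it controls all $\nu_a$.

A \emph{$k$-grid} is a family of pairwise distinct numbers $a(j,t)\in\Omega$, $j\in[n]$, $t\in[k]$, all greater than $k$. For $s\in[k]^n$ we then write
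\[a(s)=\big(a(1,s_1),\ldots,a(n,s_n)\big)\in\Omega^n.\]

\begin{lemma}\label{grid}
For every $k\ge1$ there are a $k$-grid and Borel sets $A(j,l,t)\sub K_l$, where $j,l\in[n]$ and $t\in[k]$, such that:
\begin{enumerate}[(a)]
\item for fixed $j$ and $l$, the sets $A(j,l,t)$, $t\in[k]$, are pairwise disjoint and their union has measure $\lambda_l$ at most $1/k$;
\item for all $s\in[k]^n$ and $j\in[n]$, the set $U(j,s)=\bigcup_{l}\pi_l^{-1}[A(j,l,s_j)]$ satisfies
\[\int_{K\setminus U(j,s)}|u_{a(s)}|\dd|\nu_{a(s)}|\le3\eps.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eta>0$ with $k^nN\eta\le1/k$ and $n\|T\|k^nN\eta\le\eps$. To any $k$-grid we attach the positive measures
\[\mu_{j,l,t}=\lambda_l+\sum_{s\in[k]^n,\ s_j\ne t}\pi_l\big[|\nu_{a(s)}|\big],\qquad\mu_{j,t}=\mu_{j,1,t}\otimes\ldots\otimes\mu_{j,n,t}.\]
The measure $\mu_{j,t}$ has mass at most $k^{n^2}$ and does not depend on the number $a(j,t)$.

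Fix $nk$ pairwise disjoint subsets of $\Omega\setminus\{0,\ldots,k\}$ of the same size $p$, one for each pair $(j,t)$. Pick the numbers $a(j,t)$ from them uniformly and independently. Consider $s\in[k]^n$ and $j\in[n]$, and condition on all the numbers other than $a(j,s_j)$. Then $\mu_{j,s_j}$ is fixed, while $a(s)$ is uniformly distributed over $p$ distinct points. By \eqref{basic},
\[\EE\int|u_{a(s)}|\dd\mu_{j,s_j}\le\frac{\|T\|k^{n^2}}{p}.\]
Summing over the $nk^n$ pairs $(s,j)$ and taking $p$ large, we find a grid for which
\begin{equation}\label{small}
\int|u_{a(s)}|\dd\mu_{j,s_j}<\eps\eta^n\qquad\text{for all }s\text{ and }j.
\end{equation}
Fix this grid.

Let $D(j,l,t)$ be the union of all sets $R$ that belong to $\cP_l(a(s))$ for some $s$ with $s_j=t$ and satisfy $\mu_{j,l,t}(R)<\eta$. Then
\begin{equation}\label{Dsmall}
\mu_{j,l,t}\big(D(j,l,t)\big)\le k^{n-1}N\eta.
\end{equation}
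We claim that, for all $s$ and $j$,
\begin{equation}\label{outside}
|u_{a(s)}|\le2\eps\quad\text{outside}\quad\bigcup_l\pi_l^{-1}[D(j,l,s_j)].
\end{equation}
Indeed, suppose that $|u_{a(s)}(x)|>2\eps$, and let $x_l\in R_l\in\cP_l(a(s))$ for $l\in[n]$. Then $|u_{a(s)}|>\eps$ on $\prod_lR_l$, so \eqref{small} gives $\prod_l\mu_{j,l,s_j}(R_l)<\eta^n$. Hence $R_l\sub D(j,l,s_j)$ for some $l$, which proves the claim.

Now put
\[A(j,l,t)=D(j,l,t)\setminus\bigcup_{t'\ne t}D(j,l,t').\]
Since $\lambda_l\le\mu_{j,l,t}$, assertion (a) follows from \eqref{Dsmall}. For $t'\ne s_j$ we have $\pi_l[|\nu_{a(s)}|]\le\mu_{j,l,t'}$, so \eqref{Dsmall} also gives
\[\pi_l\big[|\nu_{a(s)}|\big]\big(D(j,l,s_j)\setminus A(j,l,s_j)\big)\le k^nN\eta.\]
Together with \eqref{outside}, this bounds the integral in (b) by $2\eps+n\|T\|k^nN\eta\le3\eps$.
\end{proof}

For each $k$ we fix a grid and sets as in Lemma \ref{grid}, suppressing $k$ in their notation. A \emph{pattern} is a tuple $I=(I_1,\ldots,I_n)$ of subsets of $[n]$ whose union is $[n]$. For a pattern $I$, and for $r\in[k]^{I_l}$ and $s\in[k]^n$, define
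\[B_l^I(r)=\bigcap_{j\in I_l}A(j,l,r_j),\qquad B^I(s)=\prod_{l=1}^nB^I_l(s|I_l),\]
where an empty intersection means $K_l$. Put
\[\Delta_k(I)=k^{-n}\sum_{s\in[k]^n}\int_{B^I(s)}u_{a(s)}\dd\nu_{a(s)}.\]
Applying the inclusion--exclusion formula to each $U(j,s)$ and multiplying, we obtain
\[\prod_{j=1}^n\chi_{U(j,s)}=\sum_I(-1)^{|I_1|+\ldots+|I_n|-n}\chi_{B^I(s)},\]
where the sum runs over all patterns. By \eqref{basic} and Lemma \ref{grid}(b), the integral of the left-hand side against $u_{a(s)}\nu_{a(s)}$ is at least $1-3n\eps\ge1/2$. There are at most $2^{n^2}$ patterns, so averaging over $s$ yields
\begin{equation}\label{large}
\max_I|\Delta_k(I)|\ge b\qquad\text{for every }k.
\end{equation}

\subsection{Random signs.}

The next lemma says that one factor of $K$ cannot serve two factors of $\bo^n$.

\begin{lemma}\label{signs}
If $I$ is a pattern and $|I_{l_0}|\ge2$ for some $l_0$, then $|\Delta_k(I)|<b$ for all sufficiently large $k$.
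\end{lemma}

\begin{proof}
Suppose that $|\Delta_k(I)|\ge b$ for infinitely many $k$, and consider such a $k$. Take independent uniformly distributed signs $\sigma(j,t)$, for $j\in[n]$ and $t\in[k]$, and $\theta(l,r)$, for $l$ with $I_l\ne\emptyset$ and $r\in[k]^{I_l}$. If $I_l=\emptyset$, put $\theta(l,\emptyset)=1$. Define
\[g_j=\sum_{t\in[k]}\sigma(j,t)\chi_{\{a(j,t)\}},\qquad f_l=\sum_{r\in[k]^{I_l}}\theta(l,r)\chi_{B_l^I(r)},\]
\[e(s)=\prod_{j=1}^n\sigma(j,s_j)\prod_{l=1}^n\theta(l,s|I_l),\qquad\zeta=k^{-n}\sum_{s\in[k]^n}e(s)\delta_{a(s)}.\]
Then $g_j\in\C(\bo)$ and $\zeta\in\M(\bo^n)$ have norm $1$. If $I_l=\emptyset$, then $f_l=1$. Otherwise Lemma \ref{grid}(a) gives $|f_l|\le1$ and $\int|f_l|\dd\lambda_l\le1/k$. The random variable
\[\Phi=\int T(g_1\otimes\ldots\otimes g_n)\cdot(f_1\otimes\ldots\otimes f_n)\dd(S^\ast\zeta)\]
therefore satisfies $|\Phi|\le\|T\|$. By independence,
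\[\EE\big[e(s)\,T(g_1\otimes\ldots\otimes g_n)\cdot(f_1\otimes\ldots\otimes f_n)\big]=u_{a(s)}\chi_{B^I(s)}\]
for each $s$. Hence $\EE\Phi=\Delta_k(I)$, and so
\begin{equation}\label{prob1}
\mathbb P\big(|\Phi|\ge b/2\big)\ge\frac{b}{2\|T\|}.
\end{equation}

Next we estimate
\[\|\zeta\|_\square=\sup\big\{|\zeta(h_1\otimes\ldots\otimes h_n)|\colon h_j\in\C(\bo),\ \|h_j\|\le1\big\}.\]
Pick distinct $j_0,j_1\in I_{l_0}$ and fix the coordinates $s_j$ for $j\ne j_0,j_1$. As $s_{j_0}$ and $s_{j_1}$ vary, the numbers $e(s)$ form a $k\times k$ matrix $\Theta$. Its entries are independent uniform signs, because each contains its own factor $\theta(l_0,s|I_{l_0})$, independent of all other factors. For the operator norm on $\ell_2^k$ we get
\[\EE\|\Theta\|^4\le\EE\operatorname{tr}\big((\Theta\Theta^{\mathsf T})^2\big)=\sum_{p,p',q,q'}\EE\,\Theta_{pq}\Theta_{p'q}\Theta_{p'q'}\Theta_{pq'}\le2k^3,\]
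since only the terms with $p=p'$ or $q=q'$ survive. Also, $|\langle\Theta x,y\rangle|\le k\|\Theta\|$ for $x,y\in[-1,1]^k$. Summing over the $k^{n-2}$ choices of the fixed coordinates, we obtain
\begin{equation}\label{prob2}
\EE\|\zeta\|_\square\le k^{-n}\cdot k^{n-2}\cdot k\cdot(2k^3)^{1/4}\le2k^{-1/4}.
\end{equation}

By \eqref{prob1}, \eqref{prob2}, and Markov's inequality, for infinitely many $k$ the signs can be chosen so that $|\Phi|\ge b/2$ and $\|\zeta\|_\square\le k^{-1/8}$. Denote the resulting objects by $\Phi_k,\zeta_k,f_{l,k},g_{j,k}$. The limits below are taken along these $k$.

The bounded sequence $(\zeta_k)$ tends to $0$ on elementary tensors, so it is $weak^\ast$ null. Thus $(S^\ast\zeta_k)$ is $weak^\ast$ null as well, and it is controlled by $(\lambda_1,\ldots,\lambda_n)$. By Lemma \ref{multiplier}, the measures
\[\xi_k=(f_{1,k}\otimes\ldots\otimes f_{n,k})\,S^\ast\zeta_k\]
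form a $weak^\ast$ null sequence, and hence so do the measures $T^\ast\xi_k\in\M(\bo^n)$. The function $g_{j,k}$ is supported by finitely many integers greater than $k$, so $\int|g_{j,k}|\dd\tau\to0$ for every $\tau\in P(\bo)$. We may therefore apply Lemma \ref{multiplier} once more, now on $\bo^n$ and with any tuple controlling $(T^\ast\xi_k)$. Evaluating at the constant function $1$, we get
\[\Phi_k=\int g_{1,k}\otimes\ldots\otimes g_{n,k}\dd(T^\ast\xi_k)\longrightarrow0,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{large} and Lemma \ref{signs}, there are $k>1/\gamma$ and a pattern $I$ such that $|\Delta_k(I)|\ge b$ and $|I_l|\le1$ for all $l$. The $n$ sets $I_l$ cover $[n]$, so none of them is empty. Choose $s\in[k]^n$ such that, for $a=a(s)$,
\[\Big|\int_{B^I(s)}u_a\dd\nu_a\Big|\ge b.\]
By Lemma \ref{grid}(a), for every $l$ the $l$-th side of $B^I(s)$ has measure $\lambda_l$ less than $\gamma$.

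The partitions $\cP_l(a)$ divide $K$ into at most $N^n$ non-empty boxes $R$. Pick a point $x_R$ in each of them. By Lemma \ref{steps},
\[\Big|\sum_Ru_a(x_R)\,\nu_a\big(B^I(s)\cap R\big)\Big|\ge b-\eps\ge b/2.\]
Since $|u_a(x_R)|\le\|T\|$, one of the boxes $B=B^I(s)\cap R$ satisfies $|\nu_a(B)|\ge c$.
\end{proof}

\subsection{The final step.}

Let $(y^\ast_\alpha)_{\alpha<\omega_1}$ witness property $\JN$ of $Y$. Suppose that there are bounded operators $T\colon\C(\bo^n,Y)\to\C(K)$ and $S\colon\C(K)\to\C(\bo^n,Y)$ with $ST=\id$. Choose $y_\alpha\in Y$ with $y_\alpha^\ast(y_\alpha)=1$, and put
\[T_\alpha h=T(h\otimes y_\alpha),\qquad S_\alpha F=y_\alpha^\ast\circ(SF)\]
for $h\in\C(\bo^n)$ and $F\in\C(K)$. Then $S_\alpha T_\alpha=\id$, so Proposition \ref{key} provides a constant $c_\alpha>0$ for each $\alpha<\omega_1$. There are $c>0$ and pairwise distinct $\alpha_k$, $k\ge1$, with $c_{\alpha_k}\ge c$.

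Let $(\lambda_1,\ldots,\lambda_n)$ control all the measures $S_{\alpha_k}^\ast\delta_a$, where $k\ge1$ and $a\in\omega^n$. For each $k$, choose $a_k\in\omega^n$ and a box $B_k=\prod_lB_{l,k}$ such that $\lambda_l(B_{l,k})<1/k$ for all $l$ and the measure $\xi_k=S^\ast_{\alpha_k}\delta_{a_k}$ satisfies $|\xi_k(B_k)|\ge c$.

For $F\in\C(K)$, the range of $SF$ is a compact subset of $Y$. The bounded $weak^\ast$ null sequence $(y_{\alpha_k}^\ast)$ tends to $0$ uniformly on this set, so
\[\xi_k(F)=y^\ast_{\alpha_k}\big((SF)(a_k)\big)\longrightarrow0.\]
Thus $(\xi_k)$ is $weak^\ast$ null. Lemma \ref{multiplier}, applied with $f_{l,k}=\chi_{B_{l,k}}$, gives $\xi_k(B_k)\to0$. This contradiction proves Theorem \ref{obstruction}.\qed

\section{The proof of Theorem \ref{absorption}}\label{sec:absorption}

\subsection{Operators with separable range.}

Denote by $\mathfrak S$ the family of all countably generated $\sigma$-fields of Borel subsets of $\bo$.

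\begin{lemma}\label{expectations}
Let $Y$ be a complemented subspace of $\C(\bo^n)$ with no copy of $\ell_\infty$. Then there are bounded operators $R_\Sigma\colon Y\to Y$, $\Sigma\in\mathfrak S$, such that:
\begin{enumerate}[(a)]
\item each $R_\Sigma$ has separable range;
\item if $\Sigma_1\sub\Sigma_2\sub\ldots$ and $\Sigma$ is generated by $\bigcup_k\Sigma_k$, then $R_{\Sigma_k}y\to R_\Sigma y$ for all $y\in Y$;
\item for every $\Sigma\in\mathfrak S$ and every separable $Y_0\sub Y$, there is $\Sigma'\in\mathfrak S$ containing $\Sigma$ such that $R_{\Sigma'}$ is the identity on $Y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a projection onto $Y$. Choose $\lambda\in P(\bo)$ such that $(\lambda,\ldots,\lambda)$ controls all $P^\ast\delta_a$, $a\in\omega^n$. We regard $\C(\bo^n)$ as a subspace of $\ell_\infty(\omega^n)$, and for $f_1,\ldots,f_n\in L_\infty(\lambda)$ we set
\[\Psi(f_1,\ldots,f_n)=\Big(\int f_1\otimes\ldots\otimes f_n\dd(P^\ast\delta_a)\Big)_{a\in\omega^n}\in\ell_\infty(\omega^n).\]
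A box with a $\lambda$-null side is null for every $|P^\ast\delta_a|$. So $\Psi$ is well defined and, as one checks on simple functions, it induces an operator $\widetilde\Psi$ of norm at most $\|P\|$ on the $n$-th injective tensor power of $L_\infty(\lambda)$. For continuous $f_l$ we have $\Psi(f_1,\ldots,f_n)=P(f_1\otimes\ldots\otimes f_n)\in Y$.

Fix all arguments of $\Psi$ but one, and suppose that the resulting operator $U$ maps continuous functions into $Y$. By (F5), there is a regular countably additive $Y$-valued measure $\mathbf m$ with $Uf=\int f\dd\mathbf m$ for $f\in\C(\bo)$. In each coordinate $a$, both sides are integrals against Radon measures, which must then coincide. So the equality holds for all bounded Borel $f$. In particular, $U$ maps $L_\infty(\lambda)$ into $Y$, and $\mathbf m\ll\lambda$. Using this in one variable after another, we see that $\Psi$ takes all its values in $Y$. It follows that such a measure $\mathbf m$ exists for any choice of the fixed arguments.

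Suppose now that $f_{l,k}\to f_l$ in $L_1(\lambda)$ for each $l$, all the functions being uniformly bounded. We claim that for $0\le l\le n$ and all $g_{l+1},\ldots,g_n\in L_\infty(\lambda)$,
\begin{equation}\label{joint}
\Psi(f_{1,k},\ldots,f_{l,k},g_{l+1},\ldots,g_n)\longrightarrow\Psi(f_1,\ldots,f_l,g_{l+1},\ldots,g_n)
\end{equation}
in norm. This is trivial for $l=0$. If it holds for $l-1$, then the uniformly bounded $\lambda$-continuous vector measures
\[\mathbf m_k(A)=\Psi(f_{1,k},\ldots,f_{l-1,k},\chi_A,g_{l+1},\ldots,g_n)\]
converge on every Borel set. By the Vitali--Hahn--Saks theorem \cite[Chapter I]{DU}, they are uniformly $\lambda$-continuous. Hence $\int(f_{l,k}-f_l)\dd\mathbf m_k\to0$. Together with the inductive assumption for $g_l=f_l$, this gives \eqref{joint}.

Let $E_\Sigma\colon\C(\bo)\to L_\infty(\lambda)$ be the conditional expectation with respect to $\Sigma$, and let $R_\Sigma$ be the restriction of $\widetilde\Psi\circ(E_\Sigma\otimes\ldots\otimes E_\Sigma)$ to $Y$. The unit ball of $L_\infty(\lambda|\Sigma)$ is separable in the $L_1$-norm, so \eqref{joint} with $l=n$ implies (a). By the martingale convergence theorem and \eqref{joint}, the uniformly bounded operators $\widetilde\Psi\circ E_{\Sigma_k}^{\otimes n}$ converge to $\widetilde\Psi\circ E_{\Sigma}^{\otimes n}$ on elementary tensors, which implies (b).

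For (c), note that $Y_0$ lies in the closed span of countably many elementary tensors of continuous functions. Take $\Sigma'\supseteq\Sigma$ making all their factors measurable. Then $R_{\Sigma'}y=Py=y$ for $y\in Y_0$.
\end{proof}

\begin{prop}\label{nonseparable}
Every non-separable complemented subspace $Y$ of $\C(\bo^n)$ has property $\JN$.
\end{prop}

\begin{proof}
By Lemma \ref{JN}, we may assume that $Y$ has no copy of $\ell_\infty$. We build an increasing family $(\Sigma_\alpha)_{\alpha<\omega_1}$ in $\mathfrak S$, taking generated $\sigma$-fields at limit stages. Given $\Sigma_\alpha$, Lemma \ref{expectations}(a) provides $y\in Y$ outside the range of $R_{\Sigma_\alpha}$. By (c), there is $\Sigma_{\alpha+1}\supseteq\Sigma_\alpha$ with $R_{\Sigma_{\alpha+1}}y=y$. Thus $D_\alpha=R_{\Sigma_{\alpha+1}}-R_{\Sigma_\alpha}\ne0$, and we can pick a norm-one $z_\alpha^\ast\in Y^\ast$ with $y_\alpha^\ast=z_\alpha^\ast\circ D_\alpha\ne0$.

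If $\alpha_1<\alpha_2<\ldots$, then the sequences $(\Sigma_{\alpha_k})$ and $(\Sigma_{\alpha_k+1})$ have the same union. By (b), $D_{\alpha_k}\to0$ pointwise, so $(y^\ast_{\alpha_k})$ is $weak^\ast$ null.
\end{proof}

\subsection{The final step.}

The implication (i)$\Rightarrow$(ii) of Theorem \ref{absorption} is clear.

(ii)$\Rightarrow$(iii). Since $Y$ is complemented in $\C(\bo^n,Y)$, we may regard it as a complemented subspace of $\C(\bo^n)$. By Theorem \ref{obstruction}, $Y$ fails property $\JN$, so it is separable by Proposition \ref{nonseparable}. The closed unital subalgebra generated by $Y$ is then isometric to $\C(M)$ for a metrizable compact $M$, and $Y$ is complemented in it. Now (F3) gives (iii).

(iii)$\Rightarrow$(i). The space $\bo$ maps onto $\bo\times2^\omega$. By Theorem \ref{main}, $\C(\bo^2)$ has a complemented copy of $\C(\bo^2\times2^\omega)$. By (F1) and (F3), $\C(\bo^n)$ then has a complemented copy of $\C(\bo^n,Y)$. Conversely, $\C(\bo^n)$ is complemented in $\C(\bo^n,Y)$ because $Y\ne\{0\}$. Both spaces are isomorphic to their squares, as $\bo$ is the disjoint union of two clopen copies of itself. So (F4) applies.

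The last assertion of the theorem is the case $Y=\C(M)$, since by (F3) this space satisfies (iii) exactly when $M$ is metrizable.\qed

\section{Further results, remarks, and questions}\label{sec:further}

\subsection{Small separable compact spaces}

Lemma \ref{expectations} yields counterexamples to \cite[Problem 4.1]{PRS} that are much smaller than $\bo^3$ and work for all powers of $\bo$ at once.

\begin{prop}\label{twisted}
Let $Y$ be a Banach space with a closed separable subspace $Y_0$ such that $Y/Y_0$ is isomorphic to $c_0(\Gamma)$ for an uncountable set $\Gamma$. Then $Y$ is not isomorphic to a complemented subspace of $\C(\bo^n)$ for any $n$.
\end{prop}

\begin{proof}
Suppose that $Y$ is a complemented subspace of $\C(\bo^n)$. Then $|\Gamma|\le\con$, so $|Y^\ast|\le|Y_0^\ast|\cdot|\ell_1(\Gamma)|=\con<|\ell_\infty^\ast|$. Hence $Y$ has no copy of $\ell_\infty$. Lemma \ref{expectations} gives an operator $R\colon Y\to Y$ with separable range which is the identity on $Y_0$. Then $\id-R$ factors through an operator $c_0(\Gamma)\to Y\sub\ell_\infty(\omega^n)$. Such an operator is given by countably many elements of $\ell_1(\Gamma)$, so it depends on countably many coordinates and has separable range. Thus $\id=R+(\id-R)$ has separable range, which is impossible.
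\end{proof}

If $K$ is the double arrow space, then taking jumps identifies $\C(K)/\C([0,1])$ with $c_0(\con)$ up to isomorphism, see \cite{Co61}. If $K$ is the one-point compactification of the Mr\'owka space of an uncountable almost disjoint family $\mathcal A$ on $\omega$, then $\C(K)/c_0$ is isomorphic to $c_0(\mathcal A)$. This gives the following.

\begin{cor}
There is a separable compact space $K$ such that $\C(K)$ is not isomorphic to a complemented subspace of $\C(\bo^n)$ for any $n$. One can take $K$ first countable, and one can also take $K$ scattered.
\end{cor}

\subsection{A question}

By \cite{PRS}, each complemented subspace of $\C([0,1]^\con)$ has a complemented copy in $\C(\bobo)$. The operators of Lemma \ref{expectations} resemble the projections of $\C([0,1]^\con)$ onto functions of countably many coordinates. This suggests a converse, which we leave open.

\begin{prob}
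Let $Y$ be a complemented subspace of $\C(\bobo)$ with no copy of $\ell_\infty$. Must $Y$ be isomorphic to a complemented subspace of $\C([0,1]^\con)$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac and N.J. Kalton, \emph{Topics in Banach Space Theory}, 2nd ed., Springer, 2016.

\bibitem{AG} D.E. Alspach and E.M. Galego, \emph{Geometry of the Banach spaces $C(\beta\mathbb N\times K,X)$ for compact metric spaces $K$}, Studia Math. 207 (2011), 153--180.

\bibitem{Ca23} L. Candido, \emph{Complementations in $C(K,X)$ and $\ell_\infty(X)$}, arXiv:2104.07152.

\bibitem{Ce84} P. Cembranos, \emph{$C(K,E)$ contains a complemented copy of $c_0$}, Proc. Amer. Math. Soc. 91 (1984), 556--558.

\bibitem{Co61} H.H. Corson, \emph{The weak topology of a Banach space}, Trans. Amer. Math. Soc. 101 (1961), 1--15.

\bibitem{DU} J. Diestel and J.J. Uhl, Jr., \emph{Vector Measures}, Amer. Math. Soc., 1977.

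\bibitem{vD81} E.K. van Douwen, \emph{Prime mappings, number of factors and binary operations}, Dissertationes Math. 199 (1981).

\bibitem{Fr84} F.J. Freniche, \emph{Barrelledness of the space of vector valued and simple functions}, Math. Ann. 267 (1984), 479--486.

\bibitem{GH12} E.M. Galego and J.N. Hagler, \emph{Copies of $c_0(\Gamma)$ in $C(K,X)$ spaces}, Proc. Amer. Math. Soc. 140 (2012), 3843--3852.

\bibitem{Gro53} A. Grothendieck, \emph{Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. 5 (1953), 129--173.

\bibitem{KMSZ} J. K\k{a}kol, W. Marciszewski, D. Sobota, and L. Zdomskyy, \emph{On complemented copies of the space $c_0$ in spaces $C_p(X\times Y)$}, arXiv:2007.14723.

\bibitem{KSZ} J. K\k{a}kol, D. Sobota, and L. Zdomskyy, \emph{On complementability of $c_0$ in spaces $C(K\times L)$}, Proc. Amer. Math. Soc. 152 (2024), 3777--3784.

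\bibitem{Ka74} N.J. Kalton, \emph{Spaces of compact operators}, Math. Ann. 208 (1974), 267--278.

\bibitem{LMRS} J. Laguna-Ricart, G. Mart\'inez-Cervantes, J. Rondo\v{s}, and A. Salguero-Alarc\'on, \emph{A positive version of Miljutin's theorem}, arXiv:2609.14148.

\bibitem{Pe68} A. Pe{\l}czy\'nski, \emph{Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions}, Dissertationes Math. 58 (1968).

\bibitem{PRS} G. Plebanek, J. Rondo\v{s}, and D. Sobota, \emph{Complemented subspaces of Banach spaces $\C(K\times L)$}, arXiv:2405.19120.

\bibitem{RS26} J. Rondo\v{s} and D. Sobota, \emph{Complementability of separable spaces $\C(K)$ in Banach spaces}, arXiv:2603.12922.

\bibitem{Ro70} H.P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. 37 (1970), 13--36.

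\bibitem{Ry02} R.A. Ryan, \emph{Introduction to Tensor Products of Banach Spaces}, Springer, 2002.

\bibitem{SS86} E. Saab and P. Saab, \emph{On complemented copies of $c_0$ in injective tensor products}, Contemp. Math. 52 (1986), 131--135.

\bibitem{Va67} N.Th. Varopoulos, \emph{Tensor algebras and harmonic analysis}, Acta Math. 119 (1967), 51--112.

\bibitem{Wh66} R. Whitley, \emph{Projecting $m$ onto $c_0$}, Amer. Math. Monthly 73 (1966), 285--286.

\end{thebibliography}

\end{document}
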